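\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\ff{{\mathbb F}}
\def\cq{{\mathcal Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A short proof of invariable non-generation]{A short proof that infinitely many symplectic groups are not generated invariably by two elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Guralnick, Shareshian and Woodroofe that, for infinitely many $k$, no two elements of prime order generate $Sp_{2k}(2)$ invariably.
\end{abstract}

\maketitle

\section{Introduction}

Two elements of a group $G$ {\it generate $G$ invariably} if no proper subgroup of $G$ meets both of their conjugacy classes. Every finite simple group has such a pair, by work of Guralnick and Malle \cite{GM} and of Kantor, Lubotzky and Shalev \cite{KLS}. King \cite{King} proved that a nonabelian finite simple group always has a generating pair consisting of elements of prime order, and one may ask for an invariably generating pair of this kind. Infinitely many alternating groups have none \cite{DGHP,SW}. Dolfi, Guralnick, Herzog and Praeger conjectured in \cite[Section 6]{DGHP} that there are only finitely many such exceptions among the simple groups of Lie type. Guralnick, Shareshian and Woodroofe recently disproved this conjecture by establishing the following result.

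\begin{thm}[{\cite[Theorem 1]{GSW}}] \label{thm.main}
Assume that $k=45$, or that $k=bp^a$ with $p$ prime, $a \geq 1$ and $b \in \{1,2,3,6\}$. Then no two elements of prime order generate $Sp_{2k}(2)$ invariably.
\end{thm}

Our purpose is to give a simpler proof. We keep the plan of \cite{GSW}, which is to dispose of most elements using orthogonal subgroups and to place the others in field extension subgroups. The observation that certain small primes each contribute only one conjugacy class also comes from \cite{GSW}. The argument there rests on the classifications of unipotent and semisimple classes in \cite{LS,DLO}. It splits into cases according to the parity of the order of $2$ modulo a prime and, for involutions, according to whether $4$ divides $k$.

Two changes remove the need for these classifications and cases. First, we arrange that all of the field extension subgroups contain one copy of $SL_2(2^k) \rtimes \Aut(\ff_{2^k})$, and we find the special classes once and for all in this small group. In particular, the troublesome involution is a field automorphism. Second, for an odd prime $r$ we work with the order $m$ of $4$ modulo $r$. One application of Sylow's Theorem, to the subgroup $SL_2(2^m) \wr S_{k/m}$, then gives both the embedding and the conjugacy statement that we need. From the theory of classical groups we use only the order formula and the classification of alternating and quadratic forms.

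The ingredients are classical. Lemma \ref{lem.dye} is due to Dye \cite[Theorems 2 and 6]{Dye} (see also \cite{Inglis}), the involutions in Lemma \ref{lem.inv} form the class $a_k$ of Aschbacher and Seitz \cite{AS}, and the use of wreath products to describe Sylow subgroups goes back to Weir \cite{Weir}. Elements of prime order in field extension subgroups, including field automorphisms, are studied systematically in \cite[Chapter 5]{BG}. We prove all of our lemmas directly.

\section{Proof of Theorem \ref{thm.main}}

Fix $k \geq 2$, and let $E=\ff_{2^k}$ and $V=E^2$. For each subfield $K$ of $E$, the form $\beta_K(v,w)=\Tr_{E/K}\det(v,w)$ on $V$ is $K$-bilinear, alternating and nondegenerate. We write $(\cdot,\cdot)$ for $\beta_{\ff_2}$ and take $G=Sp_{2k}(2)$ to be its isometry group, so that $|G|=2^{k^2}\prod_{i=1}^k(4^i-1)$. Dimensions are taken over $\ff_2$, and $C_V(g)=\ker(1+g)$ is the fixed space of $g \in G$.

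For a divisor $e$ of $k$, let $M(e)$ be the group of those elements of $G$ that are semilinear over $K=\ff_{2^e}$. As $(\cdot,\cdot)=\Tr_{K/\ff_2} \circ \beta_K$, this group contains all $K$-linear isometries of $\beta_K$. Moreover,
\begin{equation} \label{eq.nested}
SL_2(E) \rtimes \Aut(E) \leq M(f) \leq M(e) \quad \text{whenever } e \mid f \mid k.
\end{equation}
If $e>1$ then $M(e) \neq G$. Indeed, take $v \neq 0$ and $\lambda \in K \setminus \ff_2$, and choose $u$ with $(v,u)=0$ and $(\lambda v,u)=1$. Then $u \notin Kv$, so the transvection $x \mapsto x+(x,u)u$ fixes $v$ but does not preserve $Kv$.

Let $\cq$ be the set of quadratic forms $Q:V \to \ff_2$ with $Q(v+w)=Q(v)+Q(w)+(v,w)$ for all $v,w$. By the classification of quadratic forms (see \cite[Chapter 6]{LN}), each $Q \in \cq$ satisfies
\begin{equation} \label{eq.sign}
\sum_{v \in V}(-1)^{Q(v)}=\varepsilon(Q)\,2^k
\end{equation}
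for some {\it sign} $\varepsilon(Q)=\pm 1$, and the forms of each sign make up one $G$-orbit. The stabilizers are the proper subgroups $O^\pm_{2k}(2)$. We call $g \in G$ {\it one-sided} if it does not fix forms of both signs.

\begin{lemma} \label{lem.dye}
Each $g \in G$ fixes some $Q \in \cq$. If $g$ is one-sided, then any such $Q$ vanishes on $C_V(g)$, and so $C_V(g)$ is totally isotropic.
\end{lemma}

\begin{proof}
Take any $Q_0 \in \cq$. The function $v \mapsto Q_0(v)+Q_0(gv)$ is linear and vanishes on $\ker(1+g)$, so it equals $\mu \circ (1+g)$ for some linear functional $\mu$. Then $g$ fixes $Q_0+\mu \in \cq$.

If $g$ fixes $Q$ and also a vector $c$ with $Q(c)=1$, then $g$ fixes the form $v \mapsto Q(v)+(v,c)=Q(v+c)+1$. This form lies in $\cq$ and has sign $-\varepsilon(Q)$ by \eqref{eq.sign}.
\end{proof}

We now locate the one-sided elements of prime order, beginning with involutions.

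\begin{lemma} \label{lem.inv}
Every one-sided involution has a conjugate in $M(k)$.
\end{lemma}

\begin{proof}
Let $g$ be a one-sided involution fixing $Q \in \cq$. The space $C_V(g)$ is totally isotropic and contains $(1+g)V$. Since $Q(v+gv)=(v,gv)$, Lemma \ref{lem.dye} gives
\begin{equation} \label{eq.inv}
\dim C_V(g)=k \quad \text{and} \quad (v,gv)=0 \text{ for all } v \in V.
\end{equation}

For any involution $g \in G$ satisfying \eqref{eq.inv}, we have $C_V(g)=(1+g)V=C_V(g)^\perp$. In a symplectic basis extending a basis of $C_V(g)$, the matrix of $g$ is therefore $\left(\begin{smallmatrix} I & B \\ 0 & I \end{smallmatrix}\right)$, where $B$ is invertible and alternating by \eqref{eq.inv}. In particular, $k$ is even. Conjugating by $\left(\begin{smallmatrix} A & 0 \\ 0 & A^{-T} \end{smallmatrix}\right) \in G$ replaces $B$ with $ABA^T$, and any two invertible alternating $k \times k$ matrices are congruent. So all involutions satisfying \eqref{eq.inv} are conjugate.

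As $k$ is even, $E$ has an automorphism $x \mapsto \bar x$ of order $2$. Applied to both coordinates, it gives an involution $\sigma \in M(k)$ whose fixed space has dimension $k$. If $v$ has coordinates $x,y$, then $(v,\sigma v)=\Tr_{E/\ff_2}(x\bar y+\bar x y)=0$. Thus $\sigma$ satisfies \eqref{eq.inv}.
\end{proof}

\begin{lemma} \label{lem.odd}
Let $g \in G$ be one-sided of odd prime order $r$, and let $m$ be the order of $4$ modulo $r$.
\begin{enumerate}
\item If $g$ fixes $Q \in \cq$, then $\varepsilon(Q) \equiv 2^k \pmod r$. In particular, $m$ divides $k$.
\item Some conjugate of $g$ lies in $M(m)$.
\item If $r=2m+1$, then some conjugate of $g$ lies in $M(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v \in V$, the vector $v^*=v+gv+\cdots+g^{r-1}v$ lies in $C_V(g)$. As $r$ is odd and $C_V(g)$ is totally isotropic, $(c,v)=(c,v^*)=0$ for all $c \in C_V(g)$. Hence $C_V(g)=0$. Grouping the terms of \eqref{eq.sign} into $\langle g \rangle$-orbits now gives $\varepsilon(Q)2^k \equiv 1 \pmod r$, and (1) follows.

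Put $K=\ff_{2^m}$ and $n=k/m$. Write $(V,\beta_K)$ as an orthogonal sum of $n$ planes, each a copy of $(K^2,\det)$. This exhibits $W=SL_2(K) \wr S_n$ as a subgroup of $M(m)$. Let $N_r$ denote the $r$-part of an integer $N$. The odd prime $r$ divides $4^i-1$ exactly when $m$ divides $i$, and $(4^{mj}-1)_r=(4^m-1)_r\,j_r$. So
$$
|G|_r=\prod_{j=1}^n(4^{mj}-1)_r=\big((4^m-1)^n\,n!\big)_r=|W|_r.
$$
By Sylow's Theorem we may assume that $g \in W$, which proves (2).

If $g$ moved one of the planes, then $v^*$ would be nonzero for each nonzero $v$ in that plane. So $g=(g_1,\ldots,g_n) \in SL_2(K)^n$, and every $g_i$ has order $r$ because $C_V(g)=0$. This reasoning applies to every element of order $r$ in $G$ with no nonzero fixed vector.

Now assume that $r=2m+1$. The trace of an element of order $r$ in $SL_2(K)$ is $\zeta+\zeta^{-1}$ for some primitive $r$th root of unity $\zeta$. The $2m$ residues $\pm 2^j$ with $0 \leq j<m$ are distinct modulo $r$, so they exhaust the nonzero residues. Hence all of these traces are conjugate under $\Aut(K)$. Also, nonscalar elements of $SL_2(K)$ with equal traces are conjugate in $GL_2(K)=K^\times \times SL_2(K)$. Therefore all elements of order $r$ in $SL_2(K)$ are conjugate under $SL_2(K) \rtimes \Aut(K)$. This group preserves $\Tr_{K/\ff_2}\det$, so we may conjugate within $G$ one plane at a time. It follows that the elements of order $r$ in $G$ with no nonzero fixed vector form a single class.

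Finally, $r$ divides $|SL_2(E)|=2^k(4^k-1)$. An element of order $r$ in $SL_2(E) \leq M(k)$ has eigenvalues $\zeta^{\pm 1} \neq 1$, so it lies in this class. This proves (3).
\end{proof}

\begin{cor} \label{cor.mp}
Assume that $k=bp^a$ with $p$ prime and $a,b \geq 1$. If a one-sided element of prime order $r$ has no conjugate in $M(p)$, then $r$ divides $4^b-1$ and $r \notin \{3,5,7,11,13,19\}$.
\end{cor}

\begin{proof}
By \eqref{eq.nested} and Lemmas \ref{lem.inv} and \ref{lem.odd}, the prime $r$ is odd, and the order $m$ of $4$ modulo $r$ satisfies $m \mid k$, $p \nmid m$ and $r \neq 2m+1$. The first two conditions give $m \mid b$. The third excludes the listed primes, for which $m=1,2,3,5,6,9$, respectively.
\end{proof}

We can now prove Theorem \ref{thm.main}. Suppose that elements $g,h$ of prime order generate $G$ invariably. By Lemma \ref{lem.dye}, $h$ fixes some $Q \in \cq$. No conjugate of $g$ can fix $Q$, so $g$ is one-sided, and by symmetry so is $h$. For each prime divisor $p$ of $k$, at least one of $g,h$ has no conjugate in the proper subgroup $M(p)$, and Corollary \ref{cor.mp} applies to that element.

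If $k=bp^a$ with $b \mid 6$, this is a contradiction, since $4^b-1$ divides
$$
4^6-1=3^2 \cdot 5 \cdot 7 \cdot 13.
$$

If $k=45$, we apply the corollary with $(b,p)=(5,3)$ and with $(b,p)=(9,5)$. Since
$$
4^5-1=3 \cdot 11 \cdot 31 \quad \text{and} \quad 4^9-1=3^3 \cdot 7 \cdot 19 \cdot 73,
$$
one of $g,h$ has order $31$ and the other has order $73$. Both primes divide $2^{45}-1$, so by Lemma \ref{lem.odd}(1) each of $g,h$ fixes a form of sign $+1$. Thus both have conjugates in $O^+_{90}(2)$, and this contradiction completes the proof. \qed

\end{document}
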